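\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}

\title{Counting fake Klein bottles with bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\vspace{-9mm}
\begin{abstract}
We determine the number of homotopy types of finite 2-complexes with the fundamental group of the Klein bottle, in every Euler characteristic. There are infinitely many in Euler characteristic $1$, and exactly one in each other non-negative Euler characteristic.
\end{abstract}

\bigskip

{\tiny\noindent {\bf MSC classes} Primary: 57K20, 55P15. Secondary: 57M05, 20C07, 16S34, 19A13

}

\section{Introduction}

Wedging a sphere onto a finite 2-complex preserves its fundamental group and raises its Euler characteristic by one. Starting from a closed surface, this gives an obvious supply of 2-complexes with the same fundamental group. It is natural to ask how many others there are, up to homotopy. (All complexes in this paper are connected.)

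For general groups there can be a great many. Dunwoody \cite{Dunw} found two homotopically distinct 2-complexes with equal Euler characteristic, both having the trefoil group as fundamental group. Infinite families were found by Lustig \cite{Lust} and by Harlander and Jensen \cite{HJ}; see \cite{Nich1,Thom} for further examples. Nicholson \cite{Nich2} has recently shown that arbitrarily many spheres may have to be wedged on before two such complexes become homotopy equivalent. For the torus none of this happens, by the Quillen--Suslin theorem.

The next surface to consider is the Klein bottle $K$. Write $K_r$ for the wedge of $K$ with $r$ copies of $S^2$, so that $\chi(K_r)=r$. Up to homotopy, this is a Klein bottle with $r$ bubbles. Building on work of Stafford \cite{Staff} and Artamonov \cite{Art1}, Harlander and Misseldine \cite{Harl} constructed infinitely many distinct \emph{algebraic} 2-complexes over $\pi_1(K)$ of Euler characteristic $1$, and raised the question of geometric realisation. Mannan \cite[Theorem A]{Mann} then found a finite 2-complex with the fundamental group and Euler characteristic of $K_1$, whose second homotopy module is not free. As far as we know, this has remained the only known fake Klein bottle with any number of bubbles. We give the complete count:

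\bigskip
\noindent{\bf Theorem A.} Let $r$ be an integer. Up to homotopy equivalence, the number of finite 2-complexes $X$ with $\pi_1(X)\cong\pi_1(K)$ and $\chi(X)=r$ is
$$
\begin{cases}
0 & \text{if } r<0,\\
1 & \text{if } r=0 \text{ or } r\geq 2,\\
\text{countably infinite} & \text{if } r=1.
\end{cases}
$$

\bigskip
In particular, every finite 2-complex with this fundamental group becomes standard after wedging on one sphere. In \cite[\S1]{Mann} it is asked, for a surface $Y$ and an integer $r$, whether some finite 2-complex shares the fundamental group and Euler characteristic of $Y\vee\bigvee_{i=1}^r S^2$ but has a different second homotopy module. For $Y=K$, our results show that this happens precisely when $r=1$.

The cases $r\leq 0$ of Theorem A are routine. For $r=1$ the examples are explicit. Write $u^g=g^{-1}ug$, and define words in $x,y$ by
$$
\rho=y^{-1}xyx,\qquad \sigma_n=x^{-n}\rho\rho^yx^n .
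$$

\medskip
\noindent{\bf Theorem B.} For each $n\geq 1$,
$$
\mathcal{Q}_n=\langle x,y\,\vert\,\, y^{-2}xy^2x^{-1},\,\, \rho^{-1}\sigma_n(\sigma_n^{\,y})^{-1}\rangle
$$
is a presentation of $\pi_1(K)$. Let $X_{\mathcal{Q}_n}$ be its presentation complex. For every field $k$, the $k[\pi_1(K)]$-modules $H_2(\widetilde{X_{\mathcal{Q}_n}};k)$ are non-free. They are pairwise non-isomorphic, even after twisting by automorphisms of $\pi_1(K)$.

\bigskip
The case $n=1$ recovers Mannan's module. The uniqueness for $r\geq2$ holds for a wider class of spaces. A complex is called $D(2)$ if its cohomology vanishes above dimension $2$ for all local coefficients.

\bigskip
\noindent{\bf Theorem C.} Every finitely generated stably free $\Z[\pi_1(K)]$-module of rank other than $1$ is free. Every finite $D(2)$ complex $X$ with $\pi_1(X)\cong \pi_1(K)$ and $\chi(X)=r\neq1$ has $r\geq 0$ and is homotopy equivalent to $K_r$.

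\bigskip
Bass's stable range theorem \cite{Bass} gives freeness in ranks at least $4$, so the new cases are ranks $2$ and $3$. The closest result we know of in these ranks is due to Artamonov \cite{Art2}, and concerns different rings: quantum polynomial algebras with generic parameters. Our proof uses the fact that, away from $x^2=1$, the ring $\Z[\pi_1(K)]$ is a quaternion algebra over its centre. Modulo a suitable central element this algebra splits, and each copy of the ring then contributes $2$, rather than $1$, to the rank in Bass's theorem.

Wall's $D(2)$ problem \cite{Wall} asks whether every finite $D(2)$ complex is homotopy equivalent to a finite 2-complex. Counterexamples have recently been given \cite{Open,BBMN,Ivan}, but the question remains of interest for individual groups. Theorem C answers it positively for $\pi_1(K)$ in every Euler characteristic except $1$. We do not settle that last case: we realise infinitely many of the stably free modules of rank $1$, but do not know whether all of them can be realised.

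\section{Further presentations of the Klein bottle group}\label{pressec}

Let $F$ be the free group on $x,y$, and let $N$ be the normal closure of $\rho$ in $F$. The presentation complex of $\langle x,y\,\vert\,\rho\rangle$ is $K$, so we identify $G=\pi_1(K)$ with $F/N$.

The first relator of $\mathcal{Q}_n$ is taken from \cite{Mann}, and makes $y^2$ central. There the second relator is handled by a calculation from \cite{MP}. Our second relator is instead modelled on the \emph{bicyclic units} $1-(1+y)h(1-y)$, which are familiar in group rings where $y^2=1$.

\begin{lemma}\label{Qpresents}
For each $n\geq1$, the relators of $\mathcal{Q}_n$ normally generate $N$.
\end{lemma}

\begin{proof}
In $F$ we have
\begin{equation}\label{firstrel}
y^{-2}xy^2x^{-1}=\rho^y\,(\rho^{x^{-1}})^{-1},
\end{equation}
and $\sigma_n\in N$. So both relators lie in $N$, and we must show that $\rho=1$ in the group presented by $\mathcal{Q}_n$. In this group $y^2$ is central and
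\begin{equation}\label{secondrel}
\rho=\sigma_n(\sigma_n^{\,y})^{-1}.
\end{equation}
Conjugating (\ref{secondrel}) by $y$ gives $\rho^y=\sigma_n^{\,y}\sigma_n^{-1}=\rho^{-1}$. Thus $\rho\rho^y=1$, and so its conjugate $\sigma_n$ is trivial. Now (\ref{secondrel}) gives $\rho=1$.
\end{proof}

Theorem A needs only this family. We include a second one, which comes from the classical device of playing Baumslag--Solitar relations against each other, and gives yet more homotopy types. For $m\geq2$ let
$$
\mathcal{R}_m=\langle x,y\,\vert\,\,\rho^x\rho^{-m},\,\,\rho^y\rho^{-(m^2-1)}\rangle .
$$

\begin{lemma}\label{Rpresents}
For each $m\geq2$, the relators of $\mathcal{R}_m$ normally generate $N$.
\end{lemma}

\begin{proof}
Both relators lie in $N$. Put $\mu=m^2-1$, and work in the group presented by $\mathcal{R}_m$. Conjugation by $xyx$ takes $\rho$ to $\rho^{m^2\mu}$, and conjugation by $y\rho$ takes $\rho$ to $\rho^\mu$. As $xyx=y\rho$, we get $\rho^{\mu^2}=1$. But $\rho^{\mu^2}=y^{-2}\rho y^2$, so $\rho=1$.
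\end{proof}

Each of these presentations has two generators and two relators, so:

\begin{lemma}\label{sameinv}
The complexes $X_{\mathcal{Q}_n}$ and $X_{\mathcal{R}_m}$ have fundamental group $G$ and Euler characteristic $1$.
\end{lemma}

\section{Distinguishing the modules $H_2(\widetilde{X_{\mathcal{Q}_n}})$}\label{distsec}

Modules over non-commutative rings will be right modules. Let $S=\Z[G]$ and $R=\Z[x,x^{-1}]$. For a field $k$, let $S_k=k[G]$ and $R_k=k[x,x^{-1}]$. A bar denotes the automorphism $x\mapsto x^{-1}$ of $R$ or $R_k$, so that $yf=\bar f y$.

Each element of $S_k$ is uniquely a finite sum $\sum u_jy^j$ with $u_j\in R_k$. The \emph{degree} of a non-zero element is the difference between the largest and smallest $j$ with $u_j\neq0$. Degrees add under multiplication, and $S_k$ has no zero divisors. The \emph{length} of a non-zero element of $R_k$ is defined in the same way, using the exponents of $x$.

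The 1-skeleton of $\widetilde K$ has first homology $N/[N,N]$, on which $G$ acts by conjugation. As $\widetilde K$ is contractible, this module is freely generated by the class of $\rho$. We obtain a map $\partial\colon N\to S$ satisfying
$$
\partial\rho=1,\qquad \partial(uv)=\partial u+\partial v,\qquad \partial(u^g)=(\partial u)g .
$$
Suppose that $w_1,w_2$ normally generate $N$, and let $X$ be the presentation complex of $\langle x,y\,\vert\,w_1,w_2\rangle$. Then $\widetilde X$ has the same 1-skeleton as $\widetilde K$. Hence $H_2(\widetilde X;k)$ is the kernel of
\begin{equation}\label{rowmap}
S_k^2\to S_k,\qquad (u,v)\mapsto(\partial w_1)u+(\partial w_2)v,
\end{equation}
and this map is onto because $\widetilde X$ is simply connected. The same holds over $\Z$.

For $f,g\in R_k$, let $P(f,g)$ be the kernel of $(u,v)\mapsto (y-g)u+fv$. Modules of this shape were studied by Stafford \cite{Staff}. Put
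$$
f_n=(1+x^{-1})(x^n-x^{-n})-1 .
$$

\begin{lemma}\label{H2isker}
For every field $k$ we have
$$
H_2(\widetilde{X_{\mathcal{Q}_n}};k)\cong P(f_n,\,x^{-1}),\qquad
H_2(\widetilde{X_{\mathcal{R}_m}};k)\cong P(x-m,\,m^2-1).
$$
\end{lemma}

\begin{proof}
The relators of $\mathcal{R}_m$ have images $x-m$ and $y-(m^2-1)$ under $\partial$, which gives the second claim. By (\ref{firstrel}), the first relator of $\mathcal{Q}_n$ has image $y-x^{-1}$. The second has image
\begin{align*}
-1+(1+y)x^n(1-y)&=-1+(1+y)(x^n-x^{-n})-(y^2-1)x^{-n}\\
&=f_n+(y-x^{-1})(x^n-x^{-n})-(y^2-1)x^{-n}.
\end{align*}
Since $y^2-1=(y-x^{-1})(y+x)$, this differs from $f_n$ by an element of $(y-x^{-1})S$. A change of basis in $S_k^2$ gives the first claim.
\end{proof}

The proof works equally well over $\Z$. As $f_1=(x^3-x-1)x^{-2}$, the module $H_2(\widetilde{X_{\mathcal{Q}_1}})$ is the one in \cite{Mann}.

To compare these modules, we measure how far they are from being cyclic. For an $S_k$-module $P$ define
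$$
I(P)=\{c\in R_k\,\vert\,\, Pc\subseteq wS_k \text{ for some } w\in P\}.
$$
For example $I(S_k)=R_k$. The following calculation refines the degree argument that is used in \cite{Staff,Mann} to prove non-freeness.

\begin{lemma}\label{invariant}
Let $f,g\in R_k$, with $f$ non-zero and coprime to $g\bar f$. Then
$$I(P(f,g))=f\bar fR_k.$$
\end{lemma}

\begin{proof}
As $f$ is not a zero divisor, $(u,v)\mapsto u$ identifies $P(f,g)$ with the right ideal
$$
W=\{u\in S_k\,\vert\,\,(y-g)u\in fS_k\}.
$$
Put $h=f\bar f$, which is central in $S_k$. For $a\in R_k$ we have
$$(y-g)ay^j=\bar ay^{j+1}-gay^j.$$
So $ay^j\in W$ precisely when $f$ divides both $\bar a$ and $ga$. By the coprimality hypothesis, this means that $h$ divides $a$. Thus $h\in W$, and every element of $W$ of degree $0$ lies in $hS_k$. Also $p=f\bar g+\bar fy$ lies in $W$, because
$$
(y-g)p=f(y^2-g\bar g).
$$

If $c\in hR_k$ then $Wc\subseteq hS_k$, so $c\in I(W)$. Conversely, suppose that $c\neq0$ and $Wc\subseteq wS_k$, with $w\in W$. Then $hc$ is an element of $wS_k$ of degree $0$, so $w$ has degree $0$. Hence $Wc\subseteq hS_k$. In particular $hS_k$ contains
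$$
pc=f\bar gc+\bar f\bar cy\qquad\text{and}\qquad pyc=f\bar g\bar cy+\bar fcy^2 .
$$
The leading coefficients show that $f$ divides both $\bar c$ and $c$. As $f$ and $\bar f$ are coprime, $h$ divides $c$.
\end{proof}

\begin{proof}[Proof of Theorem B]
The first statement is lemma \ref{Qpresents}. We have
$$
xf_n+\bar f_n=-(1+x),\qquad f_n\equiv-1 \pmod{1+x}.
$$
So $f_n$ and $\bar f_n$ are coprime over every field. By lemmas \ref{H2isker} and \ref{invariant},
$$
I\big(H_2(\widetilde{X_{\mathcal{Q}_n}};k)\big)=f_n\bar f_nR_k .
$$
The extreme terms of $f_n$ are $x^n$ and $-x^{-n-1}$. Hence $f_n\bar f_n$ has length $4n+2$ over every field, and these ideals are proper and pairwise distinct.

Since (\ref{rowmap}) is onto, $H_2(\widetilde{X_{\mathcal{Q}_n}};k)\oplus S_k\cong S_k^2$. Tensoring with $k$ over the augmentation shows that if $H_2(\widetilde{X_{\mathcal{Q}_n}};k)$ were free, it would be isomorphic to $S_k$. This is impossible, as $I(S_k)=R_k$.

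Finally, let $\theta$ be an automorphism of $G$. The subgroup $\langle x\rangle$ is the kernel of the map from $G$ to its abelianisation modulo torsion, so $\theta(x)=x^{\pm1}$. If $\phi\colon P\to P'$ is a $k$-linear bijection with $\phi(ps)=\phi(p)\theta(s)$, it follows that $I(P')=\theta(I(P))$. As $\theta$ fixes every element of the form $f\bar f$, the modules for different $n$ remain distinct after twisting by $\theta$.
\end{proof}

\begin{thm}\label{distinct}
No two of the complexes $K_1$, $X_{\mathcal{Q}_n}$ $(n\geq1)$ and $X_{\mathcal{R}_m}$ $(m\geq2)$ are homotopy equivalent.
\end{thm}

\begin{proof}
A homotopy equivalence between two of them induces an automorphism $\theta$ of $G$, and a bijection $\phi$ as above between the second homology modules of the universal covers. Take $k=\Q$. By lemmas \ref{H2isker} and \ref{invariant}, the ideals $I$ for the listed complexes are generated by
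$$
1,\qquad f_n\bar f_n,\qquad (x-m)(x^{-1}-m).
$$
These have lengths $0$, $4n+2$ and $2$, and the last has roots $m^{\pm1}$. So the ideals are pairwise distinct, and each is fixed by $\theta$.
\end{proof}

\section{Unimodular rows over $\Z[\pi_1(K)]$}\label{rowsec}

A row $(a_1,\dots,a_n)$ over a ring $\Lambda$ is \emph{unimodular} if $\sum a_i\Lambda=\Lambda$. An \emph{elementary operation} replaces some $a_i$ by $a_i+a_js$, where $j\neq i$ and $s\in\Lambda$. These operations also make sense for rows of elements of a $\Lambda$-module. They lift from any quotient ring of $\Lambda$ to $\Lambda$. An element of a module over a commutative ring is \emph{unimodular} if some linear functional takes the value $1$ on it.

Our aim in this section is to show that, for $n\geq3$, every unimodular row of length $n$ over $S$ can be taken to $(1,0,\dots,0)$ by elementary operations. We use two results from commutative algebra.

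\begin{thm}[Bass {\cite[Chapter IV, Theorem 3.1]{Bass}}; see also \cite{EE}]\label{bass}
Let $B$ be a commutative Noetherian ring of Krull dimension at most $d$, and let $Q$ be a finitely generated projective $B$-module of constant rank greater than $d$. If $(\alpha,q)\in B\oplus Q$ is unimodular, then $q+\alpha q'$ is unimodular in $Q$ for some $q'\in Q$.
\end{thm}

\begin{thm}[Suslin {\cite[\S7]{Susl}}; see also \cite{MA}]\label{suslin}
Let $B$ be a commutative Noetherian ring of Krull dimension at most $1$, and let $n\geq3$. Then every unimodular row of length $n$ over $B[y,y^{-1}]$ can be taken to $(1,0,\dots,0)$ by elementary operations.
\end{thm}

We first describe $S$ as a quaternion order. The elements $t=x+x^{-1}$ and $z=y^2$ are central. The ring $C=\Z[t,z,z^{-1}]$ is a Noetherian domain of dimension $3$, and $S$ is a free $C$-module with basis $1,x,y,xy$.

Each $s\in S$ is uniquely $\alpha+\beta y$, with $\alpha,\beta\in R[z,z^{-1}]$. Extend the bar to this commutative ring by $\bar z=z$; its fixed subring is $C$. We have a ring embedding
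$$
\alpha+\beta y\mapsto\begin{pmatrix}\alpha&\beta\\ z\bar\beta&\bar\alpha\end{pmatrix}.
$$
Taking adjugate matrices gives a $C$-linear anti-automorphism $s\mapsto s^*=\bar\alpha-\beta y$ of order two. The trace and determinant give elements of $C$:
$$
\Tr(s)=s+s^*,\qquad \Nm(s)=ss^*=s^*s .
$$
Note that $\Tr(su)=\Tr(us)$ and $\Tr(s^*)=\Tr(s)$.

Let $\delta=x-x^{-1}$, so $\delta^2=t^2-4\in C$. As $y\delta=-\delta y$ and $\delta^*=-\delta$, we see that $\delta S$ is a two-sided ideal, and is preserved by $s\mapsto s^*$. On the basis $1,x,y,xy$, the bilinear form $(s,u)\mapsto\Tr(su)$ has determinant
\begin{equation}\label{disc}
\det\begin{pmatrix}2&t&0&0\\ t&t^2-2&0&0\\ 0&0&2z&tz\\ 0&0&tz&2z\end{pmatrix}=-z^2\delta^4 .
\end{equation}

\begin{lemma}\label{prepare}
Let $n\geq3$. Any unimodular row of length $n$ over $S$ can be taken by elementary operations to a row $(a_1,\dots,a_n)$ such that $a_1\equiv1$ modulo $\delta S$, and $a_1$ is a unimodular element of the $C$-module $S$.
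\end{lemma}

\begin{proof}
The ring $S/\delta S$ is the commutative Laurent polynomial ring $B[y,y^{-1}]$, where $B=\Z[x]/(x^2-1)$ has dimension $1$. By theorem \ref{suslin} we may assume that $a_1\equiv1$ modulo $\delta S$, and that
$$J=a_2S+\dots+a_nS$$
is contained in $\delta S$.

Let $\mathfrak{a}$ be the ideal of $C$ generated by the four coordinates of $a_1$. Then $S=a_1S+J\subseteq\mathfrak{a}S+J$, so $\mathfrak{a}(S/J)=S/J$. As $S/J$ is finitely generated over $C$, Nakayama's lemma gives $c\in1+\mathfrak{a}$ with $cS\subseteq J$. Thus $(c,a_1)$ is unimodular in $C\oplus S$. Since $S$ has rank $4$ and $C$ has dimension $3$, theorem \ref{bass} gives $s\in S$ with $a_1+cs$ unimodular. As $cs\in J\subseteq\delta S$, replacing $a_1$ by $a_1+cs$ is a sequence of elementary operations, and preserves the congruence.
\end{proof}

\begin{lemma}\label{split}
Let $a\in S$ be unimodular over $C$, with $a\equiv1$ modulo $\delta S$. Suppose that $\nu=\Nm(a)$ is not a unit, and put $C'=C/\nu C$ and $S'=S/\nu S$. Then $C'$ has dimension at most $2$, and the form $\Tr(su)$ identifies $S'$ with its $C'$-dual. Moreover there is an idempotent $e\in S'$ such that:
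\begin{enumerate}
\item[\rm(i)] $ea=0$ and $e^*=1-e\in aS'$;
\item[\rm(ii)] $eue=\Tr(eu)e$ for all $u\in S'$;
\item[\rm(iii)] $eS'=C'e\oplus L$, where $C'e$ is free of rank $1$ over $C'$, and $L=eS'e^*$ is projective of rank $1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\nu=aa^*\equiv1$ modulo $\delta S$, so $(\nu-1)^2\in\delta^2S\cap C=\delta^2C$. Hence $\delta^2$ is invertible in $C'$. As $\delta^2$ is not invertible in $C$, we have $\nu\neq0$, and so $C'$ has dimension at most $2$. By (\ref{disc}), the trace form identifies $S'$ with its dual.

Since $a$ is unimodular, there is therefore some $b\in S'$ with $\Tr(ab)=1$. Put $e=(ab)^*=b^*a^*$. Then $e+e^*=1$ and $ea=b^*\nu=0$. So $ee^*=eab=0$, which shows that $e$ is idempotent, and (i) holds. For (ii), we have
$$\Tr(eu)e=(eu+u^*e^*)e=eue.$$

By (ii), $eS'e=C'e$, which is free of rank $1$ because $\Tr(e)=1$. The same applies to $e^*$. So
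$$
S'=C'e\oplus C'e^*\oplus L\oplus L',\qquad L=eS'e^*,\quad L'=e^*S'e .
$$
Under the trace form, $L$ is orthogonal to every summand except $L'$, and $L'$ is orthogonal to every summand except $L$. So these two projective modules are dual to each other. At each prime their ranks are equal and sum to $2$, which proves (iii).
\end{proof}

We also need to multiply a single entry of a row by certain units. The following commutator calculation is standard.

\begin{lemma}\label{commutator}
Let $m,m'$ be elements of a module over a ring $\Lambda$, and let $u,v\in\Lambda$ satisfy $vu=0$. Then $(m,m')$ can be taken to $(m(1+uv),m')$ by elementary operations.
\end{lemma}

\begin{proof}
Use the four operations
\begin{align*}
(m,m')&\to(m,\,m'+mu)\to(m+m'v+muv,\,m'+mu)\\
&\to(m+m'v+muv,\,m')\to(m+muv,\,m').\qedhere
\end{align*}
\end{proof}

\begin{thm}\label{transitive}
For $n\geq3$, every unimodular row of length $n$ over $S$ can be taken to $(1,0,\dots,0)$ by elementary operations.
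\end{thm}

\begin{proof}
It suffices to reach a row with $a_1S+a_2S=S$. For we can then make $a_3$ equal to $1$, use it to make $a_1$ equal to $1$, and clear the other entries.

Take the row $(a_1,\dots,a_n)$ to be as in lemma \ref{prepare}. If $\nu=\Nm(a_1)$ is a unit, then so is $a_1$ and we are done. Otherwise apply lemma \ref{split} with $a=a_1$. Let $M=eS'$, and put $m_i=ea_i\in M$ for $2\leq i\leq n$. Elementary operations on $(m_2,\dots,m_n)$ over $S'$ are induced by elementary operations on $(a_2,\dots,a_n)$ over $S$, which leave $a_1$ unchanged. We will use them to arrange that $m_2e=e$.

Write $m_2=\alpha e+\ell$, with $\alpha\in C'$ and $\ell\in L$. Thus $m_2e=\alpha e$ and $m_2e^*=\ell$. We regard $(m_2,\dots,m_n)$ as an element $(\alpha,q)$ of $C'\oplus Q$, where
$$
Q=L\oplus M^{n-2},\qquad q=(\ell,m_3,\dots,m_n).
$$
Choose $s_i\in S$ with $\sum_{i=1}^n a_is_i=1$. As $ea_1=0$, we have $\sum_{i\geq2}m_is_i=e$, so $\sum_{i\geq2}\Tr(m_is_i)=1$. Hence $(\alpha,q)$ is unimodular over $C'$.

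The rank of $Q$ is $2n-3\geq3$, which exceeds the dimension of $C'$. By theorem \ref{bass} there is some $q'=(\ell',q_3,\dots,q_n)\in Q$ with $q+\alpha q'$ unimodular. For $j\geq3$ we have $m_2q_j=\alpha q_j$, so adding $\alpha q_j$ to $m_j$ is an elementary operation. Similarly $m_2(1+\ell')=m_2+\alpha\ell'$. This change is achieved by applying lemma \ref{commutator} to $(m_2,m_3)$, with $u=e$ and $v=\ell'$. We may therefore assume that $q$ itself is unimodular.

Some linear functional on $Q$ now takes the value $1-\alpha$ on $q$. Since $Q$ is a direct summand of $(S')^{n-1}$, and the trace form identifies $S'$ with its dual, there are $w_2,\dots,w_n\in S'$ with
$$
\Tr(\ell w_2)+\sum_{j\geq3}\Tr(m_jw_j)=1-\alpha .
$$
Apply lemma \ref{commutator} to $(m_2,m_3)$, with $u=e^*w_2e$ and $v=e$. By lemma \ref{split}(ii), this adds $\ell w_2e=\Tr(\ell w_2)e$ to $m_2$. Next add $m_jw_je=\Tr(m_jw_j)e$ to $m_2$, for each $j\geq3$. In total we have added $(1-\alpha)e$, so now $m_2e=e$.

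For the corresponding row over $S$, we have in $S'$
$$
1=e^*+ea_2e=e^*(1-a_2e)+a_2e\in a_1S'+a_2S',
$$
by lemma \ref{split}(i). As $\nu=a_1a_1^*\in a_1S$, we conclude that $a_1S+a_2S=S$.
\end{proof}

\section{Freeness of $H_2(\widetilde X)$ when $\chi(X)\neq1$}

Recall that a finitely generated $S$-module $P$ is \emph{stably free of rank $r$} if $P\oplus S^m\cong S^{m+r}$ for some $m$. Then $P$ is projective of rank $4r$ over $C$. So $r$ is well defined and non-negative, and $r=0$ implies $P=0$.

\begin{thm}\label{free}
Every finitely generated stably free $S$-module of rank $r\neq1$ is free.
\end{thm}

\begin{proof}
We may assume that $r\geq2$. Suppose that $P\oplus S^m\cong S^{m+r}$, with $m\geq1$. Then $P\oplus S^{m-1}$ is isomorphic to the kernel of a surjection $S^{m+r}\to S$, which is given by a unimodular row of length $m+r\geq3$. Elementary operations are changes of basis in $S^{m+r}$, so theorem \ref{transitive} gives $P\oplus S^{m-1}\cong S^{m+r-1}$. The result follows by induction on $m$.
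\end{proof}

The passage from modules to complexes is well known, and we include the argument for completeness.

\begin{lemma}\label{topology}
Let $X$ be a finite $D(2)$ complex with $\pi_1(X)\cong G$ and $\chi(X)=r$. Then $H_2(\widetilde X)$ is stably free of rank $r$. If it is free, then $X\simeq K_r$.
\end{lemma}

\begin{proof}
Let $C_*$ be the cellular chain complex of $\widetilde X$, and let $n$ be its top dimension. If $n>2$, the vanishing of the $n$th cohomology with coefficients in $C_n$ shows that $d_n\colon C_n\to C_{n-1}$ is a split injection. We may then delete $C_n$ and replace $C_{n-1}$ by the stably free module $C_{n-1}/d_nC_n$. This changes neither the chain homotopy type nor the alternating sum of the ranks. Repeating, we find that $H_i(\widetilde X)=0$ for $i>2$, and obtain an exact sequence
$$
0\to H_2(\widetilde X)\to C_2'\to C_1\stackrel{d_1}{\to} C_0\to\Z\to0,
$$
where $C_2'$ is stably free and $\operatorname{rank}C_2'-\operatorname{rank}C_1+\operatorname{rank}C_0=r$.

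Compare this with the resolution $0\to S\to S^2\to S\to\Z\to0$ given by $\widetilde K$. Schanuel's lemma shows that $\ker d_1$ is stably free of rank $\operatorname{rank}C_1-\operatorname{rank}C_0$. Hence $C_2'\cong H_2(\widetilde X)\oplus\ker d_1$, and the first claim follows.

As $K$ is 2-dimensional, there is a map $K\to X$ inducing an isomorphism of fundamental groups. If $H_2(\widetilde X)\cong\pi_2(X)$ is free, extend this map to $K_r$ by sending the $r$ spheres to a basis. The lift to universal covers is an isomorphism on homology, so $K_r\to X$ is a homotopy equivalence by Whitehead's theorem.
\end{proof}

Theorem C follows from theorem \ref{free} and lemma \ref{topology}.

Every finite 2-complex is $D(2)$, so Theorem C gives all the cases $r\neq1$ of Theorem A. When $r=1$ there are infinitely many homotopy types, by lemma \ref{sameinv} and theorem \ref{distinct}. There are only countably many, since each finite 2-complex is homotopy equivalent to the complex of a finite presentation. This completes the proof of Theorem A.

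\end{document}
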